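\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\surf}{\mathscr{S}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\poly}{poly}

\title{A Direct Proof of the Unified FPT Theorem\\ for Crossing Number Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colin de Verdi\`ere and Hlin\v{e}n\'y showed that a large family of crossing number problems is fixed-parameter tractable (FPT). Their theorem concerns a class~$\DD$ of allowed edge-colored drawings on a surface, closed under a few natural operations. It decides whether a graph has a drawing in~$\DD$ after a bounded number of vertex splits and edge removals, in time $2^{\poly(k)}n^2$ or $f(k)\,n$, where $k$ is the sum of the parameters. Their proof encodes the question by gadgets and hands it to an algorithm for embedding graphs in two-dimensional simplicial complexes.

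We prove the same theorem directly. We cut an auxiliary surface open along shortest paths, delete everything far from the cut, and run a dynamic program whose states are small rotation systems. No complexes, gadgets, grid minors, or logical metatheorems are involved. The quadratic algorithm needs only planarity testing and a treewidth algorithm as subroutines. The linear one also uses Mohar's embedding algorithm, as the original does.
\end{abstract}

\section{Introduction}

The \emph{crossing number} problem asks for a drawing of a graph with as few crossings as possible. Its many variants change the host surface, forbid some crossing patterns, distinguish edges by colors, or allow the graph to be modified first. Colin de Verdi\`ere and Hlin\v{e}n\'y~\cite{CH} captured a large number of these variants in one theorem on fixed-parameter tractability. This paper gives a simpler proof of that theorem.

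\paragraph{Existing algorithms.}
For the traditional crossing number, Grohe~\cite{Grohe} found a quadratic FPT algorithm, and linear ones are due to Kawarabayashi and Reed~\cite{KR} and to Lokshtanov, Panolan, Saurabh, Sharma, Xue, and Zehavi~\cite{LPSSXZ}. M\"unch and Rutter~\cite{MR} and Hamm, Klute, and Parada~\cite{HKP} treated forbidden crossing patterns. These results are for the plane. The theorem of~\cite{CH} covers all surfaces, as well as edge colors, vertex splits, and edge removals.

\paragraph{The existing proof.}
The only proof that we know has three layers. First, Colin de Verdi\`ere and Hlin\v{e}n\'y guess how the crossed edges are drawn, turn each guess into a family of 2-complexes, and simulate colors by gadgets. Second, they test embeddability in these complexes with the algorithm of Colin de Verdi\`ere and Magnard~\cite{CM}. Most of the difficulty lies there: that algorithm needs data structures for complexes, a theory of sparse embeddings, a reduction to cellular embeddings, and the computation of large walls. Third, the linear running time combines this with Mohar's algorithm~\cite{Mohar} and with the irrelevant vertex framework of Golovach, Kolliopoulos, Stamoulis, and Thilikos~\cite{GKST}, which uses Courcelle's theorem.

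\paragraph{New contributions.}
We replace all of this, except Mohar's algorithm in the linear case, by an elementary argument about as long as the first layer alone. Two observations keep it short.

The first is that a planar piece of the graph can be redrawn in a thin \emph{collar} along a cycle. The cycle does not have to bound a disk on the target surface; one empty side is enough. Among $\OO(k)$ nested cycles, such a cycle is found by counting, so no wall is needed.

The second is that crossings can be \emph{postponed}. The dynamic program carries the few edges that may be crossed as abstract colored edges, and records only a rotation system for the others. It stores neither crossings nor the topology of faces. The class of allowed drawings is consulted at the very end, when a graph of bounded size is left.

\paragraph{Comparison with the state of the art.}
Most of our tools are borrowed. Treewidth reduction followed by dynamic programming is the scheme of~\cite{Grohe,KMR,CM}. Removing in linear time all vertices that are surrounded by many cycles goes back to work on disjoint paths, see Reed~\cite{Reed} and, for surfaces, Cho, Oh, and Wiederrecht~\cite{COW}. Golovach et al.~\cite{GKST} already reduce from a surface to the plane through a few radial shortest paths. Our cut is Eppstein's~\cite{Eppstein}, and our peeling into layers is Baker's~\cite{Baker}. Dynamic programming over simplified partial embeddings was used for vertex deletion by Jansen, Lokshtanov, and Saurabh~\cite{JLS} and by Kociumaka and Pilipczuk~\cite{KP}, whose approach is the closest to Section~\ref{sec:dp}. Enumerating small drawings and testing their membership is taken from~\cite{CH}, and iterative compression from Reed, Smith, and Vetta~\cite{RSV}. The published results that we use without proof are stated in Section~\ref{sec:prelim}.

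\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:framework} states the theorem. The proof occupies Section~\ref{sec:proof}, and Section~\ref{sec:concl} contains final remarks.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and surfaces.}
Graphs may have loops and parallel edges, and the \emph{size} of a graph counts its vertices and edges. To \emph{split} a vertex is to replace it with two vertices that share out its incident edges. A \emph{surface} is a nonempty compact 2-manifold, which may be disconnected, be non-orientable, or have boundary. Its \emph{genus} is the Euler genus, summed over the components. Its \emph{topological size} is the genus plus the numbers of connected components and of boundary components.

\paragraph{Drawings of graphs.}
A \emph{drawing} on a surface~$\surf$ avoids the boundary of~$\surf$, puts the vertices at distinct points, and represents the edges by curves that pass through no vertex. Isolated vertices are ignored. The \emph{multiplicity} of a point is the number of times that the interiors of the edges pass through it. Points of multiplicity at least two are \emph{intersections}. They are required to be finitely many, and they cut the edges into \emph{pieces}. An edge is \emph{uncrossed} if it carries no intersection, and a drawing is an \emph{embedding} if all its edges are uncrossed.

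\paragraph{Storing drawings.}
As in~\cite{CH}, a \emph{representation} of a drawing consists of a triangulation of~$\surf$ and a family of edge-disjoint trails in it, one per edge of the graph. With $c$ edge colors, its size is $\OO(c)$ times the number of triangles. The following routine fact is also used in~\cite{CH}; we include a proof.

\begin{lemma}\label{lem:rep}
A drawing with $u$ pieces on a surface of topological size~$s$ has a representation with $\OO(s+u)$ triangles.
\end{lemma}
\begin{proof}
Make each intersection a vertex. Add a loop along each boundary component and a small loop in each connected component of~$\surf$. The numbers $V,E,F$ of vertices, edges, and faces are now $\OO(s+u)$. While some face is not a disk, draw an edge through it that does not separate it. Each such edge adds one to the sum of the Euler characteristics of the faces. This sum starts at $\chi(\surf)-V+E\ge-s-V$ and never exceeds~$F$, so $\OO(s+u)$ edges are added. Two barycentric subdivisions then give the triangulation.
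\end{proof}

\paragraph{Rotation systems.}
Our \emph{rotation systems} are signed: they give a cyclic order of the half-edges at each vertex and a sign for each edge, up to flipping vertices~\cite[Section~3.3]{MT}. A rotation system thus describes a band neighborhood of the graph. The boundary curves of this neighborhood are the \emph{facial walks}, and the gaps between consecutive half-edges are the \emph{corners}. Capping the facial walks with disks embeds each connected component cellularly in a closed surface. The total genus of these surfaces is the \emph{genus} of the rotation system. We use two standard facts~\cite{MT}.
\begin{itemize}
\item[(R1)] A graph embedded in a surface of genus~$g$ inherits a rotation system of genus at most~$g$.
\item[(R2)] Passing to a subgraph does not increase the genus. One can add an edge, or identify two vertices, while increasing the genus by at most two.
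\end{itemize}
Rotation systems are stored as graph-encoded maps~\cite{Lins}. Deleting an edge, subdividing it, or inserting it next to given edge sides then takes constant time.

\paragraph{Known results.}
The quadratic algorithm relies on the following four results.

\begin{theorem}\label{thm:tools}\leavevmode
\begin{enumerate}
\item[(i)] Planarity can be tested, and a planar embedding found, in linear time~\cite{HT,MM}.
\item[(ii)] A planar graph of radius~$d$ has treewidth at most $3d+1$~\cite{RS}.
\item[(iii)] Given $w$ and a graph of size~$n$ and treewidth at most~$w$, one can find a tree decomposition of width at most $2w+1$ in time $2^{\OO(w)}n$~\cite{Korhonen}.
\item[(iv)] Let a connected graph, with a rooted spanning tree, be cellularly embedded in a closed surface of genus $g\ge1$. In linear time one can find $g$ non-tree edges such that cutting along them, and along the tree paths from their ends to the root, turns the surface into a disk~\cite{Eppstein}.
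\end{enumerate}
\end{theorem}

The linear algorithm also needs Mohar's theorem. The form below follows by trying each closed surface of genus at most~$g$ for each connected component.

\begin{theorem}[Mohar~\cite{Mohar}]\label{thm:mohar}
For some function~$f_0$, given $g$ and a graph of size~$n$, one can in time $f_0(g)\,n$ find a rotation system of genus at most~$g$ or report that there is none.
\end{theorem}

\section{The framework: description and main result}\label{sec:framework}

The definitions and the theorem in this section are those of~\cite{CH}. Edges have colors in $\{1,\ldots,c\}$. A class~$\DD$ of colored drawings on~$\surf$ is \emph{stable} if it is closed under deleting a vertex or an edge, adding a vertex away from the drawing, adding an uncrossed edge (possibly a loop) of any color, and applying a self-homeomorphism of~$\surf$. In particular, uncrossed edges can be freely recolored, subdivided, or merged at a vertex of degree two. The class has \emph{intersecting size} at most~$r$ if, in each of its drawings, the multiplicities of the intersections add up to at most~$r$. Each drawing in the class then has at most $r$ crossed edges.

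\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textsc{$\DD$-Crossing Problem with Vertex Splits and Edge Removals}\\
\textbf{Input:} a colored graph~$G$ and integers $p,q_1,\ldots,q_c\ge0$.\\
\textbf{Question:} Can at most $p$ vertex splits, and the removal of at most $q_i$ edges of each color~$i$, turn $G$ into a graph that has a drawing in~$\DD$?
\end{minipage}}
\medskip

\begin{theorem}\label{thm:main}
Let $\surf$ have topological size~$s$, and let $\DD$ be a stable class of drawings on~$\surf$ with $c$ colors. Suppose that we are given an upper bound~$r$ on the intersecting size of~$\DD$, and an algorithm that tests membership in~$\DD$ in time $\OO(\delta(j))$ for representations of size at most~$j$. Put $q=\sum_iq_i$ and $k=c+s+r+p+q$. Then the problem above can be solved for graphs of size~$n$ in time
\[
2^{\poly(k)}\cdot\delta(\OO((s+r)c))\cdot n^2,
\]
and also in time $f(k)\cdot n$ for some function~$f$.
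\end{theorem}

The case $p=q=0$ is the \textsc{$\DD$-Crossing Problem}. As in~\cite{CH}, the class~$\DD$ is accessed only through the membership test, whose cost is absorbed in~$f$ in the second bound.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It is convenient to name the vertices created by splits. A \emph{solution} for~$G$ removes some edges, attaches each remaining half-edge at a vertex~$v$ to one of the \emph{copies} $(v,0),\ldots,(v,p)$, and gives a drawing in~$\DD$ of the resulting graph. Its \emph{cost} is the vector that counts the used copies $(v,i)$ with $i\ge1$ and the removed edges of each color. The cost must be at most the \emph{budget} $(p,q_1,\ldots,q_c)$ in each coordinate. An instance is positive exactly when it has a solution.

\subsection{Overview}

We first solve the problem when some embedding of~$G$ of small genus is at hand. This auxiliary embedding need not be related to~$\surf$ or to any solution.

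\begin{proposition}\label{prop:main}
In the setting of Theorem~\ref{thm:main}, suppose that a rotation system of~$G$ of genus at most~$g$ is also given. Then the problem can be solved in time $2^{\poly(k+g)}\big(\delta(\OO((s+r)c))+n\big)$. If $r=p=q=0$ and the instance is positive, the rotation system of a solution is found within the same time.
\end{proposition}

Section~\ref{sec:reduc} defines a subgraph~$H$ of~$G$. Section~\ref{sec:correct} shows that $H$ is equivalent to~$G$ and has small treewidth, and Section~\ref{sec:dp} solves the problem for~$H$. Section~\ref{sec:end} supplies the auxiliary embedding, either from Theorem~\ref{thm:mohar} or from Proposition~\ref{prop:main} itself.

\subsection{Description of the reduction}\label{sec:reduc}

\paragraph{Trimming.}
Suppose that a nonempty set of edges forms a planar subgraph that shares at most one vertex with the other edges. We delete it. By stability the answer does not change, since this subgraph can be drawn back in a tiny disk that touches the drawing at most in a copy of the shared vertex. Doing this exhaustively amounts to pruning planar leaves from the forest of blocks, which takes linear time. From now on $G$ is trimmed. In particular, it has no loop and no planar component.

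\paragraph{Cutting.}
The rest of the construction is applied to each connected component, and we write it as if $G$ were connected. The given rotation system embeds $G$ cellularly in a closed surface~$\Pi$ of genus between 1 and~$g$. Let $G^+$ be obtained by putting a new vertex in each face and joining it to all corners of that face. Apply Theorem~\ref{thm:tools}(iv) to a breadth-first search tree of~$G^+$ rooted at a vertex~$o$ of~$G$. We get a connected subgraph~$K$ of~$G^+$ such that $\Pi\setminus K$ is an open disk. It is the union of at most $g$ closed walks, each made of one edge and two shortest paths from~$o$.

\paragraph{Peeling.}
Let $\Delta\subseteq\Pi$ be an open disk. A cycle of~$G$ contained in~$\Delta$ is \emph{outermost} in~$\Delta$ if the closed disk that it bounds in~$\Delta$ is inclusionwise maximal among such cycles. Two outermost cycles share at most one vertex, as otherwise the outer boundary of their union would be a cycle bounding a larger disk. Hence neither enters the interior of the other.

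The \emph{rings of level~1} are the outermost cycles in $\Pi\setminus K$. The \emph{rings of level $j+1$} are the outermost cycles in the interiors of the rings of level~$j$. We stop at level
\[
h:=4k+1,
\]
and let $H$ be obtained from~$G$ by deleting all vertices and edges in the interiors of the rings of level~$h$. The words ``interior'' and ``inside'' always refer to~$\Pi$. The edges of the outermost cycles of a plane graph are those with the outer face on exactly one side. So each level is found by a linear-time search through the faces, and $H$ is computed in time~$\OO(hn)$.

\subsection{Correctness of the reduction}\label{sec:correct}

\begin{lemma}\label{lem:equiv}
$G$ has a solution if and only if $H$ has one.
\end{lemma}
\begin{proof}
A solution for~$G$ restricts to~$H$. Conversely, fix a solution for~$H$. Call a vertex of~$H$ \emph{clean} if only one of its copies is used and all its edges in~$H$ are kept and uncrossed. At most $p+2q+2r$ vertices are not clean. An \emph{outward edge} of a ring is an edge of~$H$ that has an end on the ring and does not lie in its closed disk. A ring is \emph{free} if its vertices are clean, it is drawn on~$\surf$ as a two-sided curve, and all its outward edges leave this curve on the same side.

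We claim that each ring $C_h$ of level~$h$ lies inside a free ring. Let $C_1,\ldots,C_{h-1}$ be the rings around it, indexed by level. For $j=1,\ldots,2k$, let $A_j$ be the part of~$H$ in the closed annulus of~$\Pi$ between $C_{2j-1}$ and~$C_{2j}$. These graphs are pairwise disjoint. Those with only clean vertices are together embedded in~$\surf$, so by (R1) at most $s$ of them inherit a rotation system of positive genus. As $p+2q+2r+s<2k$, some $A_j$ has only clean vertices and inherits genus zero. Write $C'=C_{2j-1}$ and $C=C_{2j}$.

Each outward edge~$e$ of~$C$ starts a path in~$A_j$ that reaches~$C'$ without returning to~$C$. To see this, let $B$ be the bridge of~$C$ in~$G$ that contains~$e$: either a chord, or a component of $G-V(C)$ with its edges to~$C$. If $B$ missed~$C'$, it would lie inside~$C'$ and be planar. Since $G$ is trimmed, $B$ would have two vertices on~$C$. A path through~$B$ between them, with an arc of~$C$, would bound a larger disk than~$C$ does, although $C$ is outermost. So $B$ contains the desired path, and we end it at its first vertex on~$C'$. Wherever it passes through the interior of a ring of level~$h$, we reroute it along that ring, which is disjoint from $C$ and~$C'$. The path now lies in~$A_j$.

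The rotation system that $A_j$ inherits from~$\surf$ is that of a plane graph. In this plane graph $C$ is two-sided and, by the Jordan curve theorem, all its outward edges leave it on the side containing~$C'$. Both properties depend only on the rotation system, so $C$ is free. This proves the claim.

Now take the free rings that lie inside no other free ring. They are edge-disjoint, their interiors are disjoint, and by the claim these interiors contain all of~$G$ that is missing from~$H$. Erase from the solution everything that comes from these interiors. Each chosen ring then has a side on which no edge leaves it. On this side we take a thin collar, that is, an annulus in~$\surf$ that has the ring as one boundary curve and otherwise avoids the drawing. The collars follow distinct facial walks, so we can choose them with disjoint interiors. The closed disk of a ring in~$\Pi$ becomes an annulus when we make a hole in one face. Hence the part of~$G$ in this disk can be drawn in the collar without intersections, splits, or removals. By stability, this gives a solution for~$G$.
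\end{proof}

\begin{lemma}\label{lem:tw}
$H$ has treewidth $\OO(g^2k^3)$.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected. Let $\Delta$ be $\Pi\setminus K$ or the interior of a ring. A vertex of~$G$ in~$\Delta$ that is inside no outermost cycle of~$\Delta$ lies on the outer face of the subgraph of~$G$ induced by the vertices in~$\Delta$. It therefore shares a face of~$G$ with a vertex on the frontier of~$\Delta$, and is at distance at most two from that frontier in~$G^+$. By induction on the level, every vertex of~$H$ is at distance at most $d:=2h$ from~$K$ in~$G^+$.

Cut $\Pi$ and~$G^+$ along~$K$ to obtain a graph in a closed disk. Let $N$ be the subgraph induced by the vertices at distance at most~$d$ from the boundary. Gluing back the boundary turns $N$ into a supergraph of~$H$. Joining a new vertex to all boundary vertices of~$N$ gives a planar graph of radius at most $d+1$, so $N$ has treewidth $\OO(d)$. It remains to find a tree decomposition of~$N$ that survives the gluing.

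For a boundary vertex~$x$, let $\lambda(x)$ be the distance in~$G^+$ from~$o$ to the vertex of~$K$ that $x$ comes from. Each of the closed walks forming~$K$ visits each distance at most twice, so $\lambda$ takes each value at most $4g$ times. A breadth-first search from the boundary partitions the vertices of~$N$ into trees~$T_x$ of depth at most~$d$, one rooted at each boundary vertex~$x$. Call two distinct trees \emph{adjacent} if an edge joins them. If $T_x$ and~$T_y$ are adjacent, then $|\lambda(x)-\lambda(y)|\le2d+1$. Thus each tree is adjacent to $\OO(gd)$ others.

Let $T_x$ and~$T_y$ be adjacent. Contracting them turns the edges between them into parallel arcs joining two boundary points of the disk. The first and the last of these edges, with one path in each tree, form a cycle~$Z_{xy}$ of length $\OO(d)$ that encloses the other ones. (If there is only one such edge, $Z_{xy}$ is that edge.) Every vertex enclosed by~$Z_{xy}$ belongs to $T_x\cup T_y$, because its tree path to the boundary meets~$Z_{xy}$.

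Let $X$ consist of the boundary vertices and the vertices of all~$Z_{xy}$. Each tree has $\OO(gd^2)$ vertices in~$X$. Hence the sets
\[
X_i:=X\cap\bigcup\{V(T_x): i\le\lambda(x)\le i+2d+1\},\qquad i=0,1,2,\ldots,
\]
have size $\OO(g^2d^3)$, and they form a path decomposition of~$N[X]$.

Let $Y$ be a component of $N-X$. If an edge with an end in~$Y$ joins two distinct trees $T_x$ and~$T_y$, then $Z_{xy}$ encloses that end and hence all of~$Y$. In this case $Y$ and its neighbors lie in $T_x\cup T_y$. Otherwise they lie in a single tree. Either way, some $X_i$ contains all neighbors of~$Y$. Take a tree decomposition of~$Y$ of width $\OO(d)$, add $X_i$ to each of its bags, and attach it to the bag~$X_i$. Doing this for all~$Y$ gives a tree decomposition of~$N$ of width $\OO(g^2d^3)$. Boundary vertices coming from the same vertex of~$K$ have the same value of~$\lambda$, so they occur in exactly the same bags. They can thus be identified without increasing the width.
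\end{proof}

\subsection{Solving the reduced instance}\label{sec:dp}

The states of the dynamic program are the following objects. A \emph{sketch} is a graph in which
\begin{itemize}
\item at most $r$ edges are \emph{marked} and have a color, the other edges being \emph{plain};
\item the plain edges are equipped with a rotation system of genus at most~$s$;
\item some vertices carry distinct \emph{labels} $(v,i)$, where $v\in V(H)$ and $0\le i\le p$.
\end{itemize}
A sketch also has a cost vector, which is at most the budget. Its \emph{terminals} are the labeled vertices and the ends of the marked edges.

The \emph{union} of a family of sketches is the graph obtained from their disjoint union by identifying vertices with equal labels. The family is \emph{drawable} if its union has a drawing in~$\DD$ in which the marked edges have their colors, all plain edges are uncrossed, and the plain edges of each member inherit the rotation system of that member.

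We shrink sketches with two rules.
\begin{itemize}
\item[(S1)] Delete a non-terminal of degree at most one. If a non-terminal has degree two and its two edges are distinct, merge them into one edge.
\item[(S2)] If a facial walk consists of a plain edge~$e$ followed by a possibly empty walk~$Q$ that does not use~$e$ and visits no terminal between its two ends, delete~$e$.
\end{itemize}

\begin{lemma}\label{lem:safe}
Applying a rule to a member of a family of sketches does not change whether the family is drawable.
\end{lemma}
\begin{proof}
A non-terminal has no edges in the union other than the plain edges of its own sketch. So by stability each rule can be carried out in a drawing. To undo (S1), we add a vertex, draw a short pendant edge in the prescribed corner, or subdivide an edge. To undo (S2), we draw $e$ right alongside~$Q$, on the side of the facial walk; if $Q$ is empty, we draw a small loop in the prescribed corner. The edges of~$Q$ are uncrossed, and its inner corners are at non-terminals and thus contain no edge of the drawing. So $e$ is uncrossed. In each case the rotation system is restored and the drawing stays in~$\DD$.
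\end{proof}

\begin{lemma}\label{lem:small}
If no rule applies to a sketch with $t$ terminals, then it has at most $63(s+t)$ plain edges.
\end{lemma}
\begin{proof}
Consider the graph formed by the plain edges and their ends, with $V$ vertices, $E$ edges, and $F$ facial walks. Note that a facial walk that uses each of its edges twice is the only facial walk of its component. By (S2), this applies to every facial walk without terminal, and to every facial walk of length two.

A component without terminal thus has a single facial walk. It is not a tree, by (S1), so it has positive genus. Hence there are at most $s$ such components, and at most $s+t$ components in all. By (S1) again, a non-terminal has degree at least three unless its component is a single loop. So if $\alpha$ and~$\beta$ count the corners at terminals and at non-terminals, we have $\alpha+\beta=2E$ and $V\le t+s+\beta/3$.

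Suppose that a facial walk has exactly one corner at a terminal. By (S2), it uses twice an edge bounding this corner. It then contains the corners on both sides of that half-edge, so they coincide and the terminal has degree one. Altogether, apart from at most $(s+t)+t$ exceptions, every facial walk has length at least three and at least two corners at terminals. Give weight 3 to the corners at terminals and weight 1 to the others. Each non-exceptional facial walk has weight at least~7, so $F\le s+2t+(3\alpha+\beta)/7$. Euler's formula now gives
\[
-s\;\le\;V-E+F\;\le\;2s+3t-\frac{\alpha}{14}-\frac{\beta}{42}\;\le\;2s+3t-\frac{E}{21}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dp}
Given a tree decomposition of~$H$ of width~$w$, one can decide whether $H$ has a solution in time $2^{\poly(k+w)}\big(\delta(\OO((s+r)c))+n\big)$.
\end{lemma}
\begin{proof}
Hang each edge of~$H$ from a bag containing its ends, make the tree binary, and prune it. This gives a rooted binary tree whose leaves are the edges of~$H$, with at most $w+1$ active vertices at each node. Here a vertex is \emph{active} at a node if some, but not all, of its edges are below that node.

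We compute a table of sketches for each node, bottom-up. The \emph{candidates} at a leaf~$uv$ are the empty sketch, whose cost records the removal of~$uv$, and the sketches of cost zero made of one edge with ends labeled $(u,i)$ and $(v,j)$, either plain or marked with the color of~$uv$. A candidate at an inner node is the union of one sketch from the table of each child, with the sum of their costs, and with any rotation system on the plain edges that restricts to the two given ones. In each candidate we erase the labels $(v,i)$ for which $v$ is not active, charging one split for each of them with $i\ge1$. We discard the result if it has more than $r$ marked edges, has genus more than~$s$, or exceeds the budget. Otherwise we apply the rules exhaustively and store the outcome, keeping one sketch per isomorphism class. If $H$ has no edge, the root table consists of the empty sketch.

We claim that $H$ has a solution if and only if the root table contains a drawable sketch. A solution gives a drawable family of candidates, one per leaf, by marking its crossed edges. We move this family up the tree. Two members at sibling nodes are replaced by their union, with the rotation system inherited from the current drawing. Labels are erased only when they occur in no other member, and the rules are covered by Lemma~\ref{lem:safe}. So the family stays drawable. The rules never delete a labeled vertex, so each used copy $(v,i)$ with $i\ge1$ is charged exactly once. With (R1), this shows that nothing is discarded, and we arrive at a drawable sketch in the root table. Conversely, take such a sketch and undo the steps that produced it. Each step preserves drawability backwards as well. We arrive at a drawable family of leaf candidates which, after recoloring the plain edges, is a solution whose cost is that of the root sketch. This proves the claim.

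A stored sketch has at most $(w+1)(p+1)+2r$ terminals, so its size is $\poly(k+w)$ by Lemma~\ref{lem:small}. Hence each table has $2^{\poly(k+w)}$ entries and is computed by brute force in time $2^{\poly(k+w)}$.

A sketch in the root table has no label, hence at most $2r$ terminals and $\OO(s+r)$ edges. Any drawing of it in~$\DD$ has $\OO(s+r)$ pieces, and so has a representation of size $\OO((s+r)c)$ by Lemma~\ref{lem:rep}. We list all $2^{\poly(k)}$ representations of this size of drawings on~$\surf$, and keep those that pass the membership test. We then check by brute force whether one of them shows a root sketch to be drawable.
\end{proof}

\subsection{End of proof}\label{sec:end}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We trim $G$ and compute~$H$. Lemma~\ref{lem:tw} and Theorem~\ref{thm:tools}(iii) give a tree decomposition of~$H$ of width $\poly(k+g)$, to which we apply Lemma~\ref{lem:dp}. By Lemma~\ref{lem:equiv}, this decides the instance in the stated time.

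Now let $r=p=q=0$, so that solutions are embeddings, and suppose that the instance is positive. We retrace the proofs backwards, maintaining only the rotation system of the current embedding. We start from a drawable root sketch, having recorded for each table entry how it was obtained. Undoing a union changes nothing. Undoing a rule is an insertion or a subdivision at a known place, as in Lemma~\ref{lem:safe}. So we obtain the rotation system of a solution for~$H$ in time $\poly(k+g)$ per node.

Next, a ring is free exactly when it becomes a facial walk once the edges inside it are deleted. Testing this, and refilling the ring as in Lemma~\ref{lem:equiv}, take time linear in the number of edges of~$G$ in its closed disk. The disks of one level are edge-disjoint, so the total is $\OO(hn)$. Finally, we insert planar embeddings of the trimmed blocks, in linear time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
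In a solution, the uncrossed edges inherit a rotation system of genus at most~$s$. We recover $G$ from them by adding at most $r+q$ edges and identifying at most $p$ pairs of vertices. By (R2), the graph of a positive instance thus has a rotation system of genus at most $s+2(r+q+p)\le2k$. It suffices to find a rotation system of genus at most~$2k$, or to learn that there is none, and then to apply Proposition~\ref{prop:main}. Theorem~\ref{thm:mohar} does this in time $f_0(2k)\,n$, which proves the linear bound.

For the quadratic bound, we insert the edges of~$G$ one at a time and maintain a rotation system of genus at most~$2k$ for the current subgraph~$G'$. After an insertion, the genus is at most $2k+2$. For each of the $\OO(k)$ closed connected surfaces of genus at most~$2k$, we apply Proposition~\ref{prop:main} to the uncolored graph~$G'$, with $r=p=q=0$ and the class of all embeddings in that surface. This class is stable, and membership in it can be tested in polynomial time. If some call is positive, it returns a rotation system of~$G'$, which has genus at most~$2k$ by (R1). Otherwise $G'$ has no such rotation system, since it would embed in the connected sum of the surfaces of its components; we then answer no. Each of the at most $n$ insertions takes time $2^{\poly(k)}n$. The total time is $2^{\poly(k)}\big(\delta(\OO((s+r)c))+n^2\big)$, which is within the claimed bound.
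\end{proof}

\section{Conclusions}\label{sec:concl}

\paragraph{Applications.}
Theorem~\ref{thm:main} is the main theorem of~\cite{CH} in unchanged form, so the decision algorithms derived from it there follow as well. Proposition~\ref{prop:main} gives a little more. If the input graph comes with any embedding of genus $\poly(k)$, a single algorithm is linear in~$n$ and has parameter dependence $2^{\poly(k)}$, apart from the membership tests.

\paragraph{Limitations.}
Our linear bound still depends on Mohar's algorithm, which treats the case without crossings, splits, or removals and is itself intricate. We have not optimized the polynomials in the exponents, and we do not reprove the theorem of~\cite{CM} on arbitrary 2-complexes.

\paragraph{Remarks.}
Finding the auxiliary embedding is the only step of the quadratic algorithm that is not linear. Kawarabayashi, Mohar, and Reed~\cite{KMR} describe a linear-time embedding algorithm that is singly exponential in the genus. With Proposition~\ref{prop:main}, such an algorithm merges the two bounds of Theorem~\ref{thm:main} into one. We have not relied on it, because it appeared as an extended abstract that omits details; see the discussions in~\cite{KP,CM}.

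\end{document}
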